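\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{{\bf Convex domains of Riemannian manifolds:\\ a sharp integral characterization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{teo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{rem}[defn]{Remark}
\newtheorem{rems}[defn]{Remarks}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}

\newcommand{\D}{{\mathcal D}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rmax}{{\textstyle\max_\tau}}
\newcommand{\dimo}{\noindent{\bf Proof: }}
\newcommand{\fine}{\hfill$\Box$\medskip}

\begin{document}
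\maketitle

\section{Introduction}

This paper determines exactly what can be said about a domain of a Riemannian
manifold when it is approximated from inside by smooth domains whose boundaries
are less and less concave. Throughout, $(\M,g)$, $g=\langle\cdot,\cdot\rangle$,
is a complete connected smooth (${\mathcal C}^\infty$) Riemannian manifold of
dimension $n\geq 2$, and $\D\subset\M$ is an open domain, that is, a connected
open subset. No regularity is assumed on $\partial\D$. We call $\D$
{\em convex} if any two of its points are joined by a geodesic contained in
$\D$ whose length is minimal among the curves in $\D$ with the same endpoints.

For a differentiable boundary the situation is well understood: $\D$ is convex
if and only if the second fundamental form of $\partial\D$ is positive
semidefinite. The local part of this statement is Bishop's theorem \cite{bis}.
Bartolo, Caponio, Germinario and S\'anchez \cite{bcgs} proved the full statement
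for ${\mathcal C}^{2,1}$ domains of Finsler manifolds, and Caponio \cite{cap}
lowered the regularity in Bishop's theorem to ${\mathcal C}^2$. The failure of
this condition is measured by the following quantity.

\begin{defn}[Loss of convexity]\label{d1}
Let the open set $\Omega$ be given near $x\in\partial\Omega$ by $\phi>0$, where
$\phi$ is ${\mathcal C}^2$ and $\nabla\phi\neq0$. The loss of convexity of
$\partial\Omega$ at $x$ is the negative part of its least principal curvature:
\[
\kappa(x)=\max\left\{\frac{\left(H_\phi(x)[v,v]\right)_+}{\|\nabla\phi(x)\|}
\ :\ v\in T_x\partial\Omega,\ \|v\|=1\right\},
\]
where $H_\phi$ is the Hessian and $t_+=\max\{t,0\}$.
\end{defn}

For an arbitrary boundary, Gordon \cite{gor} obtained geodesic connectedness
from the existence of a proper positive convex function. The best criterion
known to us which tolerates some loss of convexity is the main theorem of
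Bartolo, Germinario and S\'anchez \cite[Theorem 1.6]{bgs} (see also the survey
\cite{san}). It states that $\D$ is convex if it carries a positive
differentiable function $\phi$ such that, locally near $\partial\D$:
\begin{itemize}\itemsep0pt
\item[(H1)] $\phi(x)\to0$ as $x\to\partial\D$;
\item[(H2)] $0<a\leq\|\nabla\phi\|\leq b$;
\item[(H3)] the flow of $\nabla\phi/\|\nabla\phi\|^2$ has bounded first and
second derivatives;
\item[(H4)] $H_\phi[v,v]\leq M\phi\,\langle v,v\rangle$ for $v$ tangent to the
level sets $\phi^{-1}(a_m)$, where $a_m\downarrow0$ is a fixed sequence.
\end{itemize}
If, in addition, $\D$ is not contractible, any two points are joined by
geodesics of arbitrarily large length. So this theorem asks for a uniform
estimate $\kappa=O(a_m)$ on the approximating boundaries, together with a
control (H2), (H3) of the region between them.

We shall see that neither the rate nor the control between the boundaries is
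needed, that convergence in $L^{n-1}$ can replace uniform convergence, and that
the resulting condition is necessary as well as sufficient. As a first step, we
extend infinitesimal convexity to arbitrary boundaries, in the way which is
usual for viscosity solutions.

\begin{defn}[Convexity in the barrier sense]\label{d2}
A barrier for $\D$ at $y\in\partial\D$ is a smooth function $\psi$ on a
neighbourhood of $y$ such that $\psi(y)=0$, $\nabla\psi(y)\neq0$ and
$\{\psi>0\}\subset\D$. We say that $\partial\D$ is convex in the barrier sense
if $H_\psi(y)[v,v]\leq0$ for all such $y$, $\psi$ and all
$v\perp\nabla\psi(y)$.
\end{defn}

\begin{teo}\label{t0}
$\D$ is convex if and only if $\partial\D$ is convex in the barrier sense. In
this case, if $\D$ is not contractible, any $p,q\in\D$ are joined by a sequence
of geodesics in $\D$ with diverging lengths.
\end{teo}

By an {\em exhaustion} of $\D$ we mean a sequence of open domains $\D_m$ with
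smooth boundary and compact closure, such that
$\overline\D_m\subset\D_{m+1}$ and $\bigcup_m\D_m=\D$. We denote by $\Ha^s$ the
$s$--dimensional Hausdorff measure; integrals over hypersurfaces are taken with
respect to $\Ha^{n-1}$. Our main result is the following.

\begin{teo}\label{t1}
For each $\alpha\in[1,\infty[$ the following conditions are equivalent:
\begin{itemize}\itemsep0pt
\item[(i)] for each $y\in\partial\D$ there are an open neighbourhood $U$ and
open sets $\Omega_m\subset U\cap\D$, with ${\mathcal C}^2$ boundary in $U$, such
that every compact subset of $U\cap\D$ lies in $\Omega_m$ for $m$ large, and
\be\label{weak}
\lim_{m\to\infty}\int_{U\cap\partial\Omega_m}(\kappa-\eps)_+^{\alpha}=0
\qquad\forall\eps>0;
\ee
\item[(ii)] $\D$ has an exhaustion such that
\be\label{strong}
\lim_{m\to\infty}\int_{K\cap\partial\D_m}\kappa^{\alpha}=0
\qquad\mbox{for every compact }K\subset\M;
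\ee
\item[(iii)] $\D=\D^*\setminus Z$, where $\D^*$ is a convex open domain and $Z$
is a closed subset of $\D^*$ with
\[
\Ha^{n-1-\alpha}(Z)=0\ \mbox{ if }\alpha<n-1,\qquad
Z=\emptyset\ \mbox{ if }\alpha\geq n-1.
\]
\end{itemize}
In particular, $\D$ is convex if and only if it has an exhaustion satisfying
(\ref{strong}) with $\alpha=n-1$.
\end{teo}

\begin{cor}\label{c1}
Let $\phi$ be a positive ${\mathcal C}^2$ function on $\D$ satisfying (H1), and
let $a_m\downarrow0$. Assume that each $y\in\partial\D$ has a neighbourhood $U$
and a sequence $\eps_m\to0$ such that, on $U\cap\phi^{-1}(a_m)$,
\[
\nabla\phi\neq0,\qquad
H_\phi[v,v]\leq\eps_m\|\nabla\phi\|\,\langle v,v\rangle
\quad\forall v\perp\nabla\phi .
\]
Then $\D$ is convex, and the multiplicity statement of Theorem \ref{t0} holds.
\end{cor}

\begin{cor}\label{c2}
Assume that (i) holds for some $\alpha\in[1,n-1[$, and let $p\in\D$. Then the
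points of $\D$ which cannot be joined to $p$ by a minimizing geodesic of $\D$
form an $\Ha^{n-\alpha}$--null set.
\end{cor}

\begin{rems}{\em
(1) Corollary \ref{c1} contains \cite[Theorem 1.6]{bgs}: take
$\eps_m=|M|a_m/a$. Hypothesis (H3) and the upper bound in (H2) are not used,
and the lower bound is used only on the chosen level sets.

(2) The range of exponents is optimal. For $\alpha<n-1$ condition
(\ref{strong}) does not imply convexity, and {\it (iii)} describes precisely
what is lost. For $0<\alpha<1$, {\em every} domain satisfies {\it (ii)}. For
$\alpha=\infty$, that is, with uniform convergence on compact sets, {\it (ii)}
is sufficient for convexity but no longer necessary. See Section \ref{s4}.

(3) No bound on the area of $\partial\Omega_m$, or on its positive principal
curvatures, is assumed. On the other hand, we always keep the completeness of
$\M$; the results of \cite{bgs} on Cauchy boundaries are not considered here.
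}\end{rems}

Theorem \ref{t0} is proved in Section \ref{s2}, along fairly classical lines.
Section \ref{s3} contains the proof of Theorem \ref{t1}. Its key point is to
replace the complement of $\Omega_m$ by an envelope of least perimeter, whose
mean curvature is controlled by $\kappa$. This is done in coordinates which are
stretched so that a single concave direction is detected by the mean curvature.
Section \ref{s4} gives the examples announced above and an application to
Lagrangian systems.

\section{Proof of Theorem \ref{t0}}\label{s2}

\begin{lem}\label{l1}
If $\D$ is convex, then $\partial\D$ is convex in the barrier sense.
\end{lem}
\dimo
Let $\psi$ be a barrier at $y$ with $H_\psi(y)[v,v]>0$ for a unit vector
$v\perp\nabla\psi(y)$, and put $\beta(t)=\exp_y(tv)$. For small $t_0$ we have
$\psi(\beta(t))>0$ if $0<|t|\leq t_0$, and $\beta|_{[-t_0,t_0]}$ is the only
shortest curve of $\M$ between its endpoints. For small $\eps>0$ the curves
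$t\mapsto\exp_{\beta(t)}(\eps(t_0^2-t^2)\nabla\psi)$ lie in $\D$ and join these
endpoints, and their lengths tend to $2t_0$. A minimizing geodesic of $\D$
between them would therefore be $\beta$, which passes through $y\notin\D$.
\fine

In the rest of this section $\partial\D$ is convex in the barrier sense. Choose
a smooth proper function $\rho:\M\to[1,\infty[$ such that $e^{-\rho(x)}$ is less
than the injectivity radius at $x$. Choose a continuous
$\lambda:\M\to[0,\infty[$ such that $H_\rho\geq-\lambda g$ and the sectional
curvature is at least $-\lambda(x)$ on the ball $B(x,1)$. On $\D$ define
\be\label{h}
\delta(x)=d(x,\M\setminus\D),\qquad h=\max\{\rho,-\log\delta\}
\ee
($h=\rho$ if $\D=\M$). The sublevels $\{h\leq c\}$ are compact subsets of $\D$.
The use of $-\log\delta$ is borrowed from the Levi problem; compare
\cite[Section 3]{hl} for smooth domains of $\R^n$.

\begin{lem}\label{l2}
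If $\gamma$ is a unit speed geodesic in $\D$ and $\lambda\circ\gamma\leq\ell$,
then $h(\gamma(t))+\ell t^2/2$ is a convex function of $t$.
\end{lem}
\dimo
Otherwise some quadratic polynomial $k$ with $\ddot k<-\ell$ touches
$h\circ\gamma$ from above at an interior point, say $t=0$. Put $x=\gamma(0)$.
If $h(x)=\rho(x)$, then $k$ touches $\rho\circ\gamma$ from above, against the
choice of $\lambda$. Hence $r=\delta(x)<e^{-\rho(x)}$, and $w=e^{-k}$ satisfies
\be\label{w}
w\leq\delta\circ\gamma\ \mbox{ near }0,\qquad w(0)=r,\qquad
\ddot w(0)=(\dot k(0)^2-\ddot k)\,r>\ell r .
\ee
Let $y\in\partial\D$ be at distance $r$ from $x$, and let $\sigma:[0,r]\to\M$ be
the minimizing geodesic from $y$ to $x$. Let $v\in T_y\M$ be the parallel
transport along $\sigma$ of the component of $\dot\gamma(0)$ orthogonal to
$\dot\sigma(r)$, and put $\beta(t)=\exp_y(tv)$. Take a variation of $\sigma$
through curves from $\beta(t)$ to $\gamma(t)$ whose variational field has
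parallel normal part, and let $L(t)$ be their length. As $\beta$ and $\gamma$
are geodesics, the second variation formula gives
$\ddot L(0)\leq\ell r\|v\|^2\leq\ell r$.

If $v=0$, then $w(t)\leq d(y,\gamma(t))\leq L(t)$ with equality at $0$, which
contradicts (\ref{w}). If $v\neq0$, define for $z$ near $y$
\[
\Psi(z,t)=w(t)-d(z,\gamma(t)),\qquad
\psi(z)=\Psi\left(z,\langle\exp_y^{-1}z,v\rangle/\|v\|^2\right).
\]
These functions are smooth, because $r$ is less than the injectivity radius at
$x$. By (\ref{w}), $\{\psi>0\}\subset\D$ and $\Psi(y,t)\leq0=\Psi(y,0)$. Thus
$\partial_t\Psi(y,0)=0$ and $\nabla\psi(y)=\dot\sigma(0)\perp v$, so $\psi$ is
a barrier at $y$. But $\psi(\beta(t))\geq w(t)-L(t)$ with equality at $0$.
Therefore $H_\psi(y)[v,v]\geq\ddot w(0)-\ddot L(0)>0$, a contradiction.
\fine

Fix a continuous function $\Lambda$ on $\M$ with
$\Lambda(x)\geq2+\sup_{B(x,2)}\lambda$.

\begin{lem}\label{l3}
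For each compact $Q\subset\D$ there are $\eta\in\,]0,1/4[$ and finitely many
smooth functions $h_i$ on $\M$ such that:
\begin{itemize}\itemsep0pt
\item[(a)] $h_i\leq h$ on $\D$, and $\max_ih_i>h-\eta$ on $Q$;
\item[(b)] if $x\in\D$ and $h_i(x)\geq h(x)-3\eta$, then
$H_{h_i}(x)\geq-\Lambda(x)g$; if moreover $h(x)\geq\rho(x)+1$, then
$\|\nabla h_i(x)\|\geq1$.
\end{itemize}
\end{lem}
\dimo
At each $a\in Q$ a smooth function touches $h$ from below: $\rho$ if
$h(a)=\rho(a)$, and otherwise $-\log d(\cdot,y)$, with $y\in\partial\D$ nearest
to $a$. Let $\xi_a$ be its gradient at $a$. These vectors are bounded on $Q$,
and $\|\xi_a\|=e^{h(a)}>2$ if $h(a)>\rho(a)$. Put
$\lambda_a=\sup_{B(a,1)}\lambda$ and
\[
h_a(\exp_av)=h(a)+\langle\xi_a,v\rangle-\tfrac12(\lambda_a+1)\|v\|^2,
\qquad\|v\|<r .
\]
We can take $r<1$, independent of $a\in Q$, so small that $B(a,r)$ is a normal
ball contained in $\D$ on which $H_{h_a}\geq-(\lambda_a+2)g\geq-\Lambda g$,
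$\|\nabla h_a\|\geq\|\xi_a\|-1$, and the oscillation of $h-\rho$ is less than
$1$. By Lemma \ref{l2}, $h_a\leq h-\frac12d(a,\cdot)^2$.

Let $\eta=r^2/24$. Multiply $h_a$ by a cut--off function with values in $[0,1]$,
supported in $B(a,r)$ and equal to $1$ near $\overline B(a,r/2)$. Since
$h\geq1$, the product is less than $h-3\eta$ outside $\overline B(a,r/2)$, and
so it satisfies {\it (b)}. Finitely many of the open sets $\{h_a>h-\eta\}$
cover $Q$.
\fine

\begin{rem}\label{r1}{\em
We shall use the regularized maximum, as in Richberg's smoothing method
\cite[Ch.~I, \S5.E]{dem}. For $\tau>0$ and a smooth even probability density
$\vartheta$ supported in $[-1,1]$, it is defined by
\[
\rmax(t_1,\ldots,t_N)=\int_{\R^N}\max_i\,(t_i+\tau s_i)\prod_i\vartheta(s_i)\,ds.
\]
This function is smooth and convex, and it lies between $\max t_i$ and
$\max t_i+\tau$. Its first derivatives are nonnegative with sum $1$, and its
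second derivatives are $O(1/\tau)$. A variable with $t_j\leq\max t_i-2\tau$ can
be omitted, and $\rmax(t)=t$ for $N=1$. Hence the Hessian of
$\rmax(u_1,\ldots,u_N)$ is a convex combination of those $H_{u_j}$ with
$u_j>\max u_i-2\tau$, plus a positive semidefinite term which is locally
$O(1/\tau)$.
}\end{rem}

\noindent{\bf Proof of Theorem \ref{t0}.} One implication is Lemma \ref{l1}.
For the other, fix $p,q\in\D$. Given $L>0$, let $\Lambda_L$ be the maximum of
$\Lambda$ on the ball $\overline B(p,L)$ of $\M$, and set
\[
c_L=\max\{h(p),h(q)\}+2+\Lambda_LL^2/8 .
\]
Let $\Gamma_L$ be the set of geodesics $[0,1]\to\D$ from $p$ to $q$ of length at
most $L$. By Lemma \ref{l2} they lie in $\{h\leq c_L\}$, so $\Gamma_L$ is
compact.

We now use a conformal version of Gordon's penalization \cite{gor}. For
$c\geq c_L+1$, apply Lemma \ref{l3} to $Q=\{h\leq c+2\}$ and put
$\tilde h=\rmax(h_i)$ with $\tau<\eta$. On the neighbourhood
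$W=\{x\in\D:\max h_i>h-\eta\}$ of $Q$ we have $|\tilde h-h|<1$ and
$H_{\tilde h}\geq-\Lambda g$. Let $\chi$ be smooth and nondecreasing on
$]-\infty,c+1[$, with $\chi(t)=0$ for $t\leq c$ and $\chi(t)=-\log(c+1-t)$ near
$c+1$. The metric $g_c=e^{2\chi(\tilde h)}g$ is complete on
$N_c=\{x\in W:\tilde h<c+1\}\subset Q$, and it agrees with $g$ near
$\{h\leq c-1\}$.

Let $x$ be a $g_c$--geodesic from $p$ to $q$ with $g_c$--length at most $L$.
Its $g$--length is also at most $L$ and, parametrized by $g$--arc length, it
satisfies
$D_s\dot x=\chi'(\tilde h)(\nabla\tilde h-\langle\nabla\tilde h,\dot x\rangle\dot x)$.
Hence
\[
\frac{d^2}{ds^2}\tilde h(x)=H_{\tilde h}[\dot x,\dot x]+
\chi'(\tilde h)\left(\|\nabla\tilde h\|^2-\langle\nabla\tilde h,\dot x\rangle^2\right)
\geq-\Lambda_L ,
\]
and so $h\leq c_L\leq c-1$ along $x$. We have proved that
\be\label{same}
\mbox{every $g_c$--geodesic from $p$ to $q$ of $g_c$--length $\leq L$ belongs to }
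\Gamma_L .
\ee
Given a curve $\sigma$ in $\D$ from $p$ to $q$, of length at most $L$, take $c$
so large that $\sigma$ lies in $\{h\leq c-1\}$. By completeness, its homotopy
class in $N_c$ contains a $g_c$--shortest geodesic, which belongs to $\Gamma_L$
by (\ref{same}). As the sets $\Gamma_L$ are compact, the infimum of the lengths
is attained by a geodesic. Thus $\D$ is convex.

Finally, suppose that all the geodesics of $\D$ from $p$ to $q$ belong to some
$\Gamma_{L_0}$; we must show that $\D$ is contractible. Let ${\mathcal P}$ be
the space of paths in $\D$ from $p$ to $q$. The compact set $\Gamma_{L_0}$ meets
every component of ${\mathcal P}$, so $\pi_1(\D)$ is finite. Also by
compactness, the sum of index and nullity is bounded on $\Gamma_{L_0}$ by some
$k_0$.

Any homology class of ${\mathcal P}$ is carried by a compact family of broken
geodesics. For suitable $L>L_0$ and $c\geq c_L+1$, these curves lie in
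$\{h\leq c-1\}$ and satisfy $\int_0^1g_c(\dot x,\dot x)\,ds<L^2$. By
\cite[\S16]{mil}, this sublevel of the energy of the complete metric $g_c$
deformation retracts onto a finite dimensional manifold, on which the energy has
compact sublevels below $L^2$ and the same critical points, with the same index
and nullity. By (\ref{same}) the critical points lie in $\Gamma_{L_0}$. A
${\mathcal C}^2$--small perturbation near them gives a Morse function with all
indices at most $k_0$. Therefore $H_k({\mathcal P};{\mathbf F})=0$ for every
$k>k_0$ and every field ${\mathbf F}$.

By Serre's theorem \cite[Ch.~IV]{ser}, if a simply connected manifold has
nonzero reduced homology over ${\mathbf F}$, then its loop space has nonzero
homology over ${\mathbf F}$ in infinitely many degrees. Each component of
${\mathcal P}$ has the homotopy type of the loop space of the universal covering
of $\D$. This covering is then acyclic over every field, hence contractible. No
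nontrivial finite group acts freely on a contractible manifold, so $\D$ is
contractible.
\fine

\section{Proof of Theorem \ref{t1}}\label{s3}

We begin with {\it (i)} $\Rightarrow$ {\it (iii)}. If $\alpha>n-1$, then
$(\kappa-2\eps)_+^{n-1}\leq\eps^{n-1-\alpha}(\kappa-\eps)_+^\alpha$, so
(\ref{weak}) holds also with exponent $n-1$. Thus, up to the end of the proof of
Proposition \ref{p2}, we assume {\it (i)} with $1\leq\alpha\leq n-1$. Put
$s=n-1-\alpha$, $F=\M\setminus\D$ and
\be\label{star}
\D^*=\{y\in\M:\Ha^{n-1}(F\cap V)=0\mbox{ for some neighbourhood $V$ of }y\}.
\ee
This set is open and $\D\subset\D^*\subset\overline\D$, so it is an open domain.
The set $Z=\D^*\setminus\D$ is closed in $\D^*$ and $\Ha^{n-1}$--null. We must
show that $\Ha^s(Z)=0$ (which means $Z=\emptyset$ if $s=0$) and that $\D^*$ is
convex.

Fix $y\in\partial\D$, with $U$ and $\Omega_m$ as in {\it (i)}. Given a basis
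$e_1,\ldots,e_n$ of $T_y\M$, {\em not necessarily orthonormal}, we use the
coordinates $x\mapsto\exp_y(\sum x^ie_i)$ on a small coordinate ball
$B=B_R(0)$, with $R\leq1$ and $\overline B\subset U$. The balls $B_r(x)$, the
norm and volume $|\cdot|$, the perimeter $P$, the divergence and the
derivatives $D$, $D^2$ are the Euclidean ones of these coordinates, while
$\kappa$ still refers to $g$. Euclidean and Riemannian areas are comparable, so
either can be used in (\ref{weak}). We write $\tr_T$ and $\dv_T$ for the trace
and the divergence along a hyperplane $T$. For the standard properties of sets
of finite perimeter we refer to \cite{mag}.

Let $E_m=B\setminus\Omega_m$ and $\Sigma_m=B\cap\partial\Omega_m$. If
$\Omega_m=\{\phi>0\}$ locally, the Euclidean mean curvature of $\Sigma_m$, as the
boundary of $E_m$, is $\tr_{T_x\Sigma_m}D^2\phi/|D\phi|$. Let $k_m$ be its
positive part, extended by zero outside $\Sigma_m$. Since the Christoffel
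symbols vanish at the origin,
\be\label{mean}
k_m(x)\leq C_0\,(\kappa(x)+|x|)\qquad\forall x\in\Sigma_m,
\ee
where $C_0$ depends on the basis, but neither on $m$ nor on the small radius
$R$.

By compactness and lower semicontinuity, there is a set $G_m$ of least perimeter
among the measurable sets $G$ with
\be\label{obst}
E_m\subset G\subset B .
\ee
Let $\mu_m$ be the restriction of $\Ha^{n-1}$ to its reduced boundary; in
integrals with respect to $\mu_m$, $T$ is the approximate tangent hyperplane.
These sets are the minimizing hulls used by Huisken and Ilmanen \cite{hi}. The
next lemma is a weak form of their known mean curvature bound, and we prove it
without regularity theory.

\begin{lem}\label{l4}
For every smooth vector field $Y$ with compact support in $B$,
\be\label{var}
\left|\int\dv_TY\,d\mu_m\right|\leq\int k_m|Y|\,d\mu_m .
\ee
\end{lem}
\dimo
We omit the index $m$. Let $\Phi_t$ be the flow of $Y$, $G_t=\Phi_t(G)$ and
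$A_t=E\setminus G_t$. Then $A_t\subset G\setminus G_t$. Also
$A_t\subset E\setminus\Phi_t(E)$, so $A_t$ lies within distance $O(|t|)$ of the
compact set $S=\Sigma\cap\operatorname{supp}Y$. As $G_t\cup E$ satisfies
(\ref{obst}), minimality and the submodularity of the perimeter give
\[
P(G)-P(G_t)\leq P(G_t\cup E)-P(G_t)\leq P(E)-P(E\setminus A_t).
\]
Let $X$ be a ${\mathcal C}^1$ unit vector field near $\Sigma$ which extends the
outer normal of $E$; on $\Sigma$, $\dv X$ is the mean curvature. Let
$\zeta\geq0$ be a cut--off function supported in $B$ and in the domain of $X$,
with $\zeta=1$ near $S$. For small $t$, the divergence theorem yields
\[
P(E)-P(E\setminus A_t)
=\int_{\partial^*E}\zeta-\int_{\partial^*(E\setminus A_t)}\zeta
\leq\int_E\dv(\zeta X)-\int_{E\setminus A_t}\dv(\zeta X)=\int_{A_t}\dv X .
\]
If $f\geq0$ is continuous with compact support and $f>k$ on $S$, it follows that
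\[
P(G)-P(G_t)\leq\int f\,|{\mathbf 1}_G-{\mathbf 1}_{G_t}|\,dx
\leq|t|\int f|Y|\,d\mu+o(|t|).
\]
The last inequality is obtained by integrating along the flow for smooth
approximations of ${\mathbf 1}_G$, and passing to the limit. On the other hand,
$P(G_t)=P(G)+t\int\dv_TY\,d\mu+o(|t|)$. Use both signs of $t$, and let $f$
decrease to $k{\mathbf 1}_S$.
\fine

We recall Allard's isoperimetric inequality (\cite[Theorem 7.1]{all}, in the
form of \cite[Section 2]{men}). If $\mu$ is a rectifiable $(n-1)$--varifold in
$\R^n$, $n\geq2$, with density $\Theta$, finite mass and finite first variation
$\|\delta\mu\|$, then
\be\label{allard}
\mu(\{\Theta\geq1\})\leq c(n)\,\mu(\R^n)^{1/(n-1)}\,\|\delta\mu\|(\R^n).
\ee
Its use for density estimates is classical (see \cite{all,men}). In the next
lemma we combine it with a covering argument in the spirit of Gustin's boxing
inequality \cite{gus}.

\begin{lem}\label{l5}
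Let $V\subset B$ be open. If $\mu_m(V)\to0$ and $|G_m\cap V|\to0$, then
$\Ha^s(F\cap V)=0$.
\end{lem}
\dimo
Let $\nu_m(A)=\int_{A\cap\Sigma_m}(\kappa-1)_+^\alpha$, so that $\nu_m(B)\to0$.
For a ball $B_r(x)\subset B$ put
\[
\theta(r)=r^{1-n}\mu_m(B_r(x)),\qquad
\omega(r)=|G_m\cap B_r(x)|/|B_r(x)| .
\]
As $r\leq1$ and $\alpha\geq1$, (\ref{mean}) gives
$k_m\leq C_0\left(3/r+r^{\alpha-1}(\kappa-1)_+^\alpha\right)$ on $\Sigma_m$.
Let $\zeta$ be a cut--off function supported in $B_r(x)$, with
$0\leq\zeta\leq1$, $\zeta=1$ on $B_{r/2}(x)$ and $|D\zeta|\leq4/r$. By
(\ref{var}), the total first variation of $\zeta\mu_m$ is at most
$\int(|D\zeta|+\zeta k_m)\,d\mu_m$. Hence (\ref{allard}) yields
\be\label{iter}
\theta(r/2)\leq C_1\,\theta(r)^{1/(n-1)}
\left(\theta(r)+r^{-s}\nu_m(B_r(x))\right),
\ee
with $C_1$ independent of $m,x,r$. Fix $\theta_0>0$ so small that
$2C_1\theta_0^{1/(n-1)}\leq1$ and that, by the relative isoperimetric inequality
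in a ball,
\be\label{rel}
\theta(r)\leq\theta_0\quad\Longrightarrow\quad
\min\{\omega(r),1-\omega(r)\}\leq2^{-n-1}.
\ee

Let $K\subset F\cap V$ be compact, and let $r_0>0$ be less than its distance
from $\partial V$. For $m$ large, $\theta(r_0)\leq\theta_0$ and
$\omega(r_0)\leq1/2$ at every $x\in K$. We claim that each $x\in K$ then has a
radius $r\leq r_0$ with
\be\label{big}
\nu_m(B_r(x))>\theta_0\,r^s .
\ee
If not, (\ref{iter}) gives inductively $\theta(2^{-j}r_0)\leq\theta_0$ for all
$j\geq0$. By (\ref{rel}) and the inequality $\omega(r/2)\leq2^n\omega(r)$, a
second induction gives $\omega(2^{-j}r_0)\leq2^{-n-1}$ for all $j$. But
$x\in E_m\subset G_m$, and $E_m$ has density at least $1/2$ at each of its
points, because its boundary in $B$ is ${\mathcal C}^2$. This proves the claim.

By Vitali's covering lemma there are disjoint balls $B_{r_i}(x_i)$ satisfying
(\ref{big}) such that the balls $B_{5r_i}(x_i)$ cover $K$. Then
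$\sum_ir_i^s\leq\nu_m(B)/\theta_0$, which tends to zero. If $s>0$, this shows
that $\Ha^s(K)=0$. If $s=0$, the family of balls is empty for $m$ large, and so
$K=\emptyset$.
\fine

\begin{prop}\label{p1}
$\Ha^s(Z)=0$.
\end{prop}
\dimo
Let $y\in Z$, and take $B$ with $\overline B\subset\D^*$. The compact set
$F\cap\overline B$ is $\Ha^{n-1}$--null. So, given $\eta>0$, it is contained in
a finite union $N$ of open balls with $P(N\cap B)<\eta$. Since
$\overline B\setminus N$ is a compact subset of $U\cap\D$, the set $N\cap B$
satisfies (\ref{obst}) for $m$ large. Thus $P(G_m)\to0$ and, by the
isoperimetric inequality, $|G_m|\to0$. Lemma \ref{l5} gives
$\Ha^s(Z\cap B)=0$, and countably many such balls cover $Z$.
\fine

\begin{prop}\label{p2}
$\partial\D^*$ is convex in the barrier sense.
\end{prop}
\dimo
Assume that $\psi$ is a barrier for $\D^*$ at $y\in\partial\D^*$ with
$H_\psi(y)[v,v]>0$ for some $v\perp\nabla\psi(y)$. Note that $y\in\partial\D$.
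We shall prove that $y\in\D^*$, which is absurd.

{\em Step 1: choice of coordinates.} Take $e_1=v$, complete it to a basis of
$\ker d\psi(y)$ by very short vectors $e_2,\ldots,e_{n-1}$, and take $e_n$ with
$d\psi(e_n)=1$. Then $D\psi(0)=e_n$, and
$\tr_{T_0}D^2\psi(0)=\sum_{i<n}H_\psi(y)[e_i,e_i]>0$ for $T_0=\{x^n=0\}$.
Replacing $\psi$ by $\psi+A\psi^2$ does not change its sign near $y$. It adds to
$\tr_TD^2\psi(0)$ the term $2A|e_n^T|^2$, where $e_n^T$ is the projection of
$e_n$ on $T$, and this term vanishes only for $T=T_0$. So, for $A$ large, all
these traces are positive. Consequently we can fix $b\in\,]0,1]$, and then $R$,
such that $6C_0R\leq b$ and, near $\overline B$,
\be\label{tr}
\tfrac12\leq|D\psi|\leq2,\qquad
\tr_TD^2\psi\geq3b\quad\mbox{for every hyperplane }T .
\ee
In particular, $X=D\psi/|D\psi|$ satisfies $\dv X\geq b$.

{\em Step 2: for every $t>0$,}
\be\label{above}
|G_m\cap\{\psi>t\}|\to0,\qquad\mu_m(\{\psi>t\})\to0 .
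\ee
The compact set $F\cap\overline B\cap\{\psi\geq t\}$ lies in $Z$. So, given
$\eta>0$, it is contained in a finite union $N$ of open balls with
$P(N\cap B)<\eta$, and $E_m\cap\{\psi\geq t\}\subset N$ for $m$ large. For
$t'\geq t$ the set $(G_m\cap\{\psi<t'\})\cup(N\cap B)$ then satisfies
(\ref{obst}). Put $S(t')=\Ha^{n-1}(G_m\cap\{\psi=t'\})$. For almost every
$t'\geq t$, the minimality of $G_m$ gives
\be\label{comp}
\mu_m(\{\psi>t'\})\leq S(t')+\eta ,
\ee
and the divergence theorem for $X$ on $G_m\cap\{\psi>t'\}$ gives
\[
b\,|G_m\cap\{\psi>t'\}|\leq\mu_m(\{\psi>t'\})-S(t')\leq\eta .
\]
Hence $|G_m\cap\{\psi>t\}|\leq\eta/b$. By the coarea formula,
$\int_t^{2t}S(t')\,dt'\leq2\eta/b$, and (\ref{comp}) yields
$\mu_m(\{\psi>2t\})\leq\eta+2\eta/(bt)$. As $\eta$ and $t$ are arbitrary,
(\ref{above}) follows.

{\em Step 3: the perimeter vanishes near $y$.} We use a test field of the type
employed in maximum principles for varifolds (cf.\ \cite{whi}). Let $a=b/(2n)$
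and $\psi_1=\psi-a|x|^2$, so that $\tr_TD^2\psi_1\geq2b$ and $|D\psi_1|\leq3$ on
$B$. Let $\beta$ be a smooth nondecreasing function which vanishes on
$]-\infty,-aR^2/8]$ and has $\beta(0)>0$. Let $\zeta\geq0$ be a cut--off
function supported in $B$ and equal to $1$ on $B_{R/2}(0)$, and take
\[
Y=\zeta\,\beta(\psi_1)\,D\psi_1 .
\]
Where $\beta(\psi_1)D\zeta\neq0$ we have $\psi>aR^2/8$. Thus, with $C$
independent of $m$,
\[
\int\dv_TY\,d\mu_m\geq2b\int\zeta\beta(\psi_1)\,d\mu_m-C\mu_m(\{\psi>aR^2/8\}).
\]
By (\ref{mean}), $k_m\leq2C_0R+C_0(\kappa-R)_+$ on $\Sigma_m$. Since
$6C_0R\leq b$, Lemma \ref{l4} gives
\[
\int\dv_TY\,d\mu_m\leq b\int\zeta\beta(\psi_1)\,d\mu_m+C\int_{\Sigma_m}(\kappa-R)_+ .
\]
The last integral tends to zero by (\ref{weak}), because
$(\kappa-R)_+\leq(R/2)^{1-\alpha}(\kappa-R/2)_+^\alpha$. Together with
(\ref{above}), this shows that $\int\zeta\beta(\psi_1)\,d\mu_m\to0$. Hence
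$\mu_m(V)\to0$ for a small ball $V$ centered at the origin.

By the relative isoperimetric inequality,
$\min\{|V\cap G_m|,|V\setminus G_m|\}\to0$. The set $V\cap\{\psi>t\}$ has
positive volume for some $t>0$, so by (\ref{above}) $|V\setminus G_m|$ is
bounded away from zero for $m$ large. Therefore $|V\cap G_m|\to0$. Lemma
\ref{l5} gives $\Ha^s(F\cap V)=0$, and so $y\in\D^*$.
\fine

For the converse implication we need to round off corners. A finite family of
smooth functions is {\em in general position} if, at each point, those which
vanish there have linearly independent differentials.

\begin{lem}\label{l6}
Let $u_1,\ldots,u_N$ be in general position on an open set $W\subset\M$. Put
$u=\max u_i$ and $u_\tau=\rmax(u_i)$, and assume that $\{|u|\leq1/4\}$ is
compact. Then there is $C>0$ such that, for small $\tau$, on
$S_\tau=\{u_\tau=0\}$,
\[
\|\nabla u_\tau\|\geq1/C,\qquad-Cg\leq H_{u_\tau}\leq(C/\tau)g .
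\]
Moreover, near each point of $S_\tau$ outside a set of area at most $C\tau$, the
function $u_\tau$ coincides with one $u_i$, which is strictly larger than the
others.
\end{lem}
\dimo
As $S_\tau\subset\{-\tau\leq u\leq0\}$, by compactness it suffices to argue near
a point of $\{u=0\}$. For small $\tau$ only the functions vanishing at that
point, say $u_1,\ldots,u_k$, enter into $u_\tau$. We take them as the first $k$
coordinates of a chart. By Remark \ref{r1}, $u_\tau$ satisfies the Hessian
bounds, has bounded gradient, and has derivative $1$ along
$e=\partial_1+\cdots+\partial_k$. So $S_\tau$ is locally a graph in the
direction $e$, with Lipschitz constant independent of $\tau$. The last assertion
can fail only where $|x^i-x^j|\leq2\tau$ for some $i<j\leq k$. These slabs are
parallel to $e$, so they meet the graph in a set of area $O(\tau)$.
\fine

\noindent{\bf Proof of Theorem \ref{t1}.} The implication
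{\it (ii)} $\Rightarrow$ {\it (i)} is clear, with $U$ relatively compact and
$\Omega_m=U\cap\D_m$. The implication {\it (i)} $\Rightarrow$ {\it (iii)}
follows from Propositions \ref{p1}, \ref{p2} and Theorem \ref{t0}.

Assume {\it (iii)}, with any $\alpha\in[1,\infty[$. Let $K\subset\M$ and
$K'\subset\D$ be compact, and let $\eps>0$. It is enough to find an open set
$\Omega\supset K'$, with smooth boundary and compact closure in $\D$, such that
$\int_{K\cap\partial\Omega}\kappa^\alpha<3\eps$. Indeed, the exhaustion is then
built inductively, taking $K'$ connected and keeping the component of $\Omega$
which contains it.

By Lemma \ref{l1}, the results of Section \ref{s2} apply to $\D^*$. Let
$h:\D^*\to\R$ be given by (\ref{h}) for this domain. The sets $K\cap\{h\geq c\}$
have finite volume and decrease to the empty set, so we can choose $c$ with
\[
c>\max_{K'}h,\qquad c>1+\max_K\rho,\qquad
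(\max_K\Lambda)^\alpha\operatorname{vol}(K\cap\{h\geq c\})<\eps .
\]
Apply Lemma \ref{l3} to $Q=\{h\leq c+2\}$, and let $W=\{h<c+2\}$. By the
theorems of Sard and Fubini there are $\eta_i\in\,]0,\eta[$ such that the
functions $u_i=h_i-\eta_i-t$ are in general position for almost every
$t\in[c,c+1]$. On $W$,
\be\label{sand}
h-2\eta-t<\max_iu_i<h-t .
\ee
Consider the faces $A_i(t)=\{x\in W:u_i=0>u_j\ \forall j\neq i\}$, which are
pairwise disjoint as $i$ and $t$ vary. On $K\cap A_i(t)$ we have $h>c>\rho+1$
and $h_i>h-2\eta$. By Lemma \ref{l3}{\it (b)}, $\|\nabla h_i\|\geq1$ there, and
the loss of convexity of $\partial\{u_i<0\}$ satisfies
\[
\kappa^\alpha\leq\frac{\Lambda^\alpha}{\|\nabla h_i\|^\alpha}
\leq\frac{\Lambda^\alpha}{\|\nabla h_i\|}.
\]
The coarea formula now gives
\[
\int_c^{c+1}\Big(\sum_i\int_{K\cap A_i(t)}\kappa^\alpha\Big)dt
\leq(\max_K\Lambda)^\alpha\operatorname{vol}(K\cap\{h\geq c\})<\eps .
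\]
Fix $t$ for which general position holds and the inner sum is less than $\eps$.

If $Z\cap Q\neq\emptyset$, then $\alpha<n-1$. In this case cover this compact
set by finitely many small geodesic balls $B(z_j,r_j)$, with $z_j\in Z\cap Q$,
closures disjoint from $K'$, and $\sum_jr_j^{n-1-\alpha}$ as small as we wish.
Their boundaries have area $O(r_j^{n-1})$ and principal curvatures $O(1/r_j)$.
So we can arrange that, seen from outside, they contribute less than $\eps$ in
total to $\int\kappa^\alpha$. Let $v_j$ be a smooth function on $\M$, positive
in the $j$--th ball and negative outside its closure, with $0$ as a regular
value. By Sard's theorem, after slightly increasing the radii one at a time, the
whole family $(u_i,v_j)$ is in general position.

Let $u$ be the maximum of this family on $W$. By (\ref{sand}), $\{u\leq1/4\}$ is
a compact subset of $W$, and $u<0$ on $K'$. Moreover $\{u\leq0\}\subset\D$. So,
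for small $\tau$, the set $\Omega=\{x\in W:u_\tau<0\}$ contains $K'$ and has
compact closure in $\D$. By Lemma \ref{l6} its boundary is smooth. It consists
of parts of the faces and of the spheres, together with a set of area $O(\tau)$
on which $\kappa\leq C^2$. Hence
$\int_{K\cap\partial\Omega}\kappa^\alpha<2\eps+O(\tau)$, as required.
\fine

\noindent{\bf Proof of Corollary \ref{c1}.} By (H1), the boundary in $U$ of
$\Omega_m=\{x\in U\cap\D:\phi>a_m\}$ is $U\cap\phi^{-1}(a_m)$, and there
$\kappa\leq|\eps_m|$. So the integrand in (\ref{weak}) vanishes for $m$ large.
Apply Theorem \ref{t1} with $\alpha=n-1$, and then Theorem \ref{t0}.
\fine

\noindent{\bf Proof of Corollary \ref{c2}.} Write $\D=\D^*\setminus Z$ as in
{\it (iii)}. The set $A\subset T_p\M$ of regular points of $\exp_p$ which are
mapped into $Z$ is $\Ha^{n-1-\alpha}$--null. Hence
$\{\exp_p(tv):v\in A,\ t>1\}$ is $\Ha^{n-\alpha}$--null. Let $q\in\D$ lie outside
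this set, and join $p$ to $q$ by a minimizing geodesic of $\D^*$. It has no
interior point conjugate to $p$, so it misses $Z$. Thus it is a minimizing
geodesic of $\D$.
\fine

\section{Applications}\label{s4}

\noindent{\bf (a) Some examples.}
(1) {\em The exponent $n-1$.} The domain $\R^n\setminus\{0\}$ is not even
geodesically connected. For $\D_m=\{1/m<|x|<m\}$, the integral
$\int_{\partial\D_m}\kappa^\alpha$ is a constant multiple of $m^{\alpha+1-n}$.
It tends to zero for each $\alpha<n-1$, and it is bounded for $\alpha=n-1$. So,
in the last assertion of Theorem \ref{t1}, one can neither lower the exponent
nor replace convergence to zero by boundedness.

\medskip
(2) {\em For $0<\alpha<1$ every domain satisfies (ii).} Cover a given compact
subset of $\D$ by finitely many small geodesic balls, with convex boundaries and
closures in $\D$. Take functions $v_j$ for these balls as in Section \ref{s3},
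in general position and equal to $-1$ outside a compact subset of $\D$. For
small $\tau$, the set $\Omega=\{\rmax(v_j)>0\}$ contains the balls and has
compact closure in $\D$. By Lemma \ref{l6}, $\kappa$ vanishes on
$\partial\Omega$ except on a set of area $O(\tau)$, where it is $O(1/\tau)$.
Thus $\int_{\partial\Omega}\kappa^\alpha=O(\tau^{1-\alpha})\to0$.

\medskip
(3) {\em A convex domain with no exhaustion for which $\kappa\to0$ uniformly on
compact sets.} Let $e^l>2$ be the larger eigenvalue of the matrix
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. In linear
coordinates along its eigendirections, this matrix acts on the torus $T^2$ by
$(x,y)\mapsto(e^{-l}x,e^ly)$. On $T^2\times\R^2$ consider the complete metric
and the isometry
\[
e^{2z}dx^2+e^{-2z}(dy^2+dw^2)+dz^2,\qquad
(x,y,z,w)\mapsto(e^{-l}x,e^ly,z+l,e^lw).
\]
Let $\M$ be the quotient by the group generated by this isometry. The slab
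$\{1<w<2\}$ has totally geodesic boundary, so it is convex. It projects
isometrically onto a domain $\D\subset\M$, which is therefore convex too. The
part $\D^+=\{z\geq0\}$ of $\D$ is relatively compact in $\M$, since each of its
points has a representative with $0\leq z\leq l$, $0<w<2$.

Let $\Omega$ be a smooth domain with compact closure in $\D$ which contains the
torus $\{z=2,\ w=3/2\}$. We claim that $\kappa\geq1$ somewhere on
$\D^+\cap\partial\Omega$. The argument is the usual Morse theoretic one for
partially convex boundaries (cf.\ \cite{sha}). Suppose the claim false. At a
point of $\D^+\cap\partial\Omega$ where $\nabla z$ is the outer normal, choose a
defining function $\phi$ with $\nabla\phi=-\nabla z$ there. The Hessian of
$z|_{\partial\Omega}$ at this point is $H_z+H_\phi\leq H_z+\kappa g$. As
$H_z=-g$ on the plane spanned by $\partial_y,\partial_w$, the Hessian of
$-z|_{\partial\Omega}$ is positive definite on that plane.

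Now let $f$ be ${\mathcal C}^2$--close to $-z$, with $f|_{\partial\Omega}$ a
Morse function having $-1$ as a regular value. Then $f$ has no critical points
in $\overline\Omega$. Since $\dim\partial\Omega=3$, the critical points of
$f|_{\partial\Omega}$ in $\{f\leq-1\}$ at which $\nabla f$ points inwards have
index at most $1$. By Morse theory for manifolds with boundary,
$\overline\Omega\cap\{f\leq-1\}$ has the homotopy type of a complex of dimension
at most $1$. This is impossible, because it contains a torus whose class in
$H_2(\D)$ is nonzero.

\medskip
\noindent{\bf (b) Trajectories of Lagrangian systems.}
Let $V$ be a smooth potential on $\M$, and let $E>\sup_\D V$. Up to
reparametrization, the solutions in $\D$ of
\be\label{lag}
D_s\dot x=-\nabla V(x),\qquad\tfrac12\langle\dot x,\dot x\rangle+V(x)=E
\ee
are the nonconstant geodesics of the Jacobi metric $(E-V)g$, which extends from
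a neighbourhood of $\overline\D$ to a complete metric on $\M$. Given an
exhaustion, let $\nu$ be the inner unit normal of $\partial\D_m$ and $\kappa_1$
its least principal curvature, both with respect to $g$. By the formula for the
Hessian under a conformal change, the loss of convexity for the Jacobi metric is
\[
\tfrac12(E-V)^{-3/2}\big(-2(E-V)\kappa_1-\langle\nabla V,\nu\rangle\big)_+ .
\]
Theorems \ref{t0} and \ref{t1} then give the following result. In contrast with
\cite[Section 4]{bgs}, the hypothesis is integral, and the force may compensate
for the concavity of the boundary.

\begin{cor}
Assume that $\D$ has an exhaustion such that, for every compact $K\subset\M$,
\[
\lim_{m\to\infty}\int_{K\cap\partial\D_m}
\big(-2(E-V)\kappa_1-\langle\nabla V,\nu\rangle\big)_+^{n-1}=0 .
\]
Then any two distinct points of $\D$ are joined by a solution of (\ref{lag})
contained in $\D$, and by infinitely many if $\D$ is not contractible.
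\end{cor}

\end{document}
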